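\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\arm}{\mathrm{ar^*_m}}
\newcommand{\arw}{\mathrm{ar_m}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conjecture}[thm]{Conjecture}

\title{Maximal anti-Ramsey numbers and linear blow-ups of tree posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

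\begin{document}

\begin{abstract}
Li, Patk\'os, and Wang asked how many colors a family of $m$ subsets of $[n]$ needs if all of its weak (strong) copies of a tree poset $T$ are to be rainbow. The $k$ middle layers need $\Theta(n^{m_{T,k}})$ colors, and they conjectured that $\Omega(n^{m_{T,k}})$ colors are needed whenever $m\ge (k-1+\varepsilon)\binom{n}{\lfloor n/2\rfloor}$. We disprove this. For every $k\ge 3$ we give a tree with $m_{T,k}=k-1$ for which the answer is $\Theta(n)$ when $\varepsilon$ is small. On the other hand, we show that the conjectured bound holds for every tree of height $h$ once $m$ is increased by $3(h-2)\binom{n}{\lfloor n/2\rfloor}$. We also prove the conjecture itself, for strong copies and all $k$, for several classes of trees, among them all trees of height 2. The lower bounds rest on the following theorem: every family of $(h-1+\varepsilon)\binom{n}{\lfloor n/2\rfloor}$ sets contains a strong copy of the $\delta n$-blow-up of $T$ at any root, with $\delta$ linear in $\varepsilon$. This proves a conjecture of Patk\'os and Treglown, who asked for a weak copy.
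\end{abstract}

\maketitle

\section{Introduction}

Throughout, $[n]=\{1,\dots,n\}$, the family of all subsets of $[n]$ is $2^{[n]}$, and $M=\binom{n}{\lfloor n/2\rfloor}$. Asymptotic notation refers to $n\to\infty$ with the posets, $k$, and $\varepsilon$ fixed.

\medskip

The forbidden subposet problem, which goes back to Katona and Tarj\'an \cite{KT}, concerns the containment patterns that a large family of sets cannot avoid. A \textit{weak copy} of a poset $P$ is the image of an injection $\iota:P\to 2^{[n]}$ with $\iota(p)\subseteq\iota(q)$ whenever $p\preceq q$. The copy is \textit{strong} if there are no other inclusions between its members. A poset $T$ is a \textit{tree poset} if its Hasse diagram $H(T)$ is a tree, and its height $h(T)$ is the size of its longest chain. By theorems of Bukh \cite{B} (weak copies) and of Boehnlein and Jiang \cite{BJ} (strong copies), the largest family with no copy of $T$ has size $(h(T)-1+o(1))M$.

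Above this threshold, one can try to color the family so that every copy is \textit{rainbow}, that is, has no two members of the same color. For graphs this question is due to Burr, Erd\H os, Graham, and S\'os \cite{BEGS}. Li, Patk\'os, and Wang \cite{LPW} transferred it to posets.

\begin{definition}
The \textit{maximal anti-Ramsey number} $\arw(n,m,P)$ is the least number of colors with which some family of at least $m$ subsets of $[n]$ can be colored so that all of its weak copies of $P$ are rainbow. The number $\arm(n,m,P)$ is defined in the same way with strong copies.
\end{definition}

Both numbers are non-decreasing in $m$, and $\arm(n,m,P)\le\arw(n,m,P)$. Taking complements shows that neither changes if $P$ is replaced by its dual.

A \textit{rank function} of a tree poset $T$ is a map $r:T\to[k]$ with $r(u)<r(v)$ whenever $u\prec v$. We write $f(v)$ for the size of a longest chain with top element $v$, so $f:T\to[h(T)]$ is a rank function. A \textit{walk} of length $\ell$ in $[k]$ is a sequence $(w_0,\dots,w_\ell)$ of elements of $[k]$ with $|w_i-w_{i-1}|=1$ for all $i$. It is \textit{closed} if $w_0=w_\ell$. A rank function $r:T\to[k]$ and a path $x_0,\dots,x_d$ in $H(T)$ determine a walk, which moves monotonically from $r(x_0)$ to $r(x_1)$, then to $r(x_2)$, and so on. We call such walks the \textit{$k$-profiles} of $T$. Let $m_{T,k}$ be half the maximum length of a closed $k$-profile.

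\begin{prop}[{\cite[Proposition 1.8, Corollary 3.2, Observation 3.3]{LPW}}]\label{layers}
Let $T$ be a tree poset that is not a chain and let $k\ge h(T)$. The least number of colors that makes all weak copies of $T$ in the $k$ middle layers of $2^{[n]}$ rainbow is $\Theta(n^{m_{T,k}})$. The same holds for strong copies.
\end{prop}

In particular, $\arw(n,(k-1+\varepsilon)M,T)=O(n^{m_{T,k}})$ for $0<\varepsilon<1$. It was conjectured in \cite{LPW} that no family of this size does better.

\begin{conjecture}[Conjecture 1.9 in \cite{LPW}]\label{conj}
If $T$ is a tree poset that is not a chain, $k\ge h(T)$, and $\varepsilon>0$, then $\arm(n,(k-1+\varepsilon)M,T)=\Omega(n^{m_{T,k}})$, and hence the same bound holds for $\arw$.
\end{conjecture}

Theorem 1.10 of \cite{LPW} establishes the bound for $\arw$ in two cases: when $h(T)=k=2$, and when $T$ is a branching two-way monotone tree (defined below). It does not cover strong copies.

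\subsection{Our results}

We first show that Conjecture \ref{conj} is false, for weak as well as for strong copies. For $1\le\ell\le k-1$, let $\Lambda_{k,\ell}$ consist of a largest element and, below it, two mutually incomparable chains of sizes $k-1$ and $\ell$. Giving rank 1 to both minimal elements shows that $m_{\Lambda_{k,\ell},k}=k-1$.

\begin{thm}\label{counter}
For every $k\ge3$ there is $\varepsilon_k>0$ such that the following hold for $0<\varepsilon\le\varepsilon_k$ and $m=(k-1+\varepsilon)M$.
\begin{enumerate}
\item $\arm(n,m,\Lambda_{k,\ell})=\Theta(n)$ for all $1\le\ell\le k-1$.
\item $\arw(n,m,\Lambda_{k,k-1})=\Theta(n)$, whereas $\arw(n,m,\Lambda_{k,1})=\Theta(n^{k-1})$.
\end{enumerate}
\end{thm}

So the conjectured exponent can exceed the true one by an arbitrary amount. Moreover, the weak and the strong number of a tree can have different orders of magnitude, in contrast with Proposition \ref{layers}.

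Our lower bounds are expressed by a smaller exponent that only takes symmetric profiles into account.

\begin{definition}
An index $j\in[\ell]$ is a \textit{mirror point} of a walk $(w_0,\dots,w_\ell)$ in $[k]$ if $(w_0,\dots,w_{j-1},w_j,w_{j-1},\dots,w_0)$ is a $k$-profile of $T$. Let $b_{T,k}$ be the maximum number of mirror points of a walk in $[k]$.
\end{definition}

No mirror point exceeds $m_{T,k}$, so $b_{T,k}\le m_{T,k}$.

\begin{thm}\label{general}
Let $T$ be a tree poset of height $h$ that is not a chain, let $k\ge h$, and let $\varepsilon>0$. Then
$$\arm(n,(k-1+\varepsilon)M,T)=\Omega(n^{b_{T,k}}).$$
Furthermore, $b_{T,k}\ge1$ and $b_{T,k+3(h-2)}\ge m_{T,k}$. In particular,
$$\arm\bigl(n,(k-1+3(h-2)+\varepsilon)M,T\bigr)=\Omega(n^{m_{T,k}}).$$
\end{thm}

For many trees no additional layers are needed. To describe them, write $U[x]=\{v:v\succeq x\}$ and $D[x]=\{v:v\preceq x\}$. As in \cite{LPW}, a tree poset $T$ is \textit{two-way monotone} if some element is comparable to all others. Let $x^-$ and $x^+$ be the smallest and the largest such element. The tree is \textit{branching} if, possibly after passing to the dual, $h(U[x^+])\ge h(D[x^-])$ and for each $i$ with $f(x^+)\le i<h(T)$ some $v\in U[x^+]$ with $f(v)=i$ has two upper covers. A poset is \textit{graded} if all of its maximal chains have the same size.

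\begin{definition}
Let $T$ be a tree poset, and root $H(T)$ at $x\in T$. The \textit{blow-up} $T(x,d)$ is the following tree poset. It has one copy of $x$. Whenever $t$ is a child of $s$, each copy of $s$ has $\lfloor d\rfloor$ copies of $t$ as its own children, and the edges to them are oriented like $st$.
\end{definition}

\begin{thm}\label{exact}
Let $T$ be a tree poset that is not a chain, let $k\ge h(T)$ and $0<\varepsilon<1$, and put $m=(k-1+\varepsilon)M$. Both $\arm(n,m,T)$ and $\arw(n,m,T)$ are $\Theta(n^{m_{T,k}})$ in each of the following cases:
\begin{enumerate}
\item $T$ has height 2;
\item $T$ is two-way monotone and branching;
\item $T=S(x,d)$ for a graded tree poset $S$, an element $x\in S$, and an integer $d\ge2$.
\end{enumerate}
Furthermore, $\arw(n,m,T)=\Theta(n^{m_{T,k}})$ if $T$ is any two-way monotone tree and $k\ge|T|-1$.
\end{thm}

Parts (1) and (2) extend \cite[Theorem 1.10]{LPW} to strong copies, and (1) also removes the restriction $k=2$. The five-element tree $\Lambda_{3,2}$ shows that $|T|-1$ cannot be replaced by $|T|-2$ in the last statement. We do not determine the exponent for all pairs $T,k$. In particular, we do not know whether every tree satisfies Conjecture \ref{conj} for all large $k$.

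\medskip

All of our lower bounds come from one embedding theorem. Patk\'os and Treglown, in a paper on trees of radius at most 2, proposed the following.

\begin{conjecture}[Conjecture 1.3 in \cite{PT}]\label{conjPT}
For every tree poset $T$ and $\varepsilon>0$ there is $\delta>0$ such that, for all $x\in T$ and all large $n$, every family of at least $(h(T)-1+\varepsilon)M$ subsets of $[n]$ contains a weak copy of $T(x,\delta n)$.
\end{conjecture}

Balogh, Garcia, and Wigal \cite{BGW} found a weak copy of $T(x,\log n)$ under this hypothesis, and a weak copy of $T(x,n)$ in families of size $C_TM$ for a larger constant $C_T$. Li, Patk\'os, and Wang \cite[Theorem 1.13]{LPW} proved the conjecture when $h(T)=2$ and when $x$ is comparable to all elements of $T$. Jiang, Longbrake, Spiro, and Yepremyan \cite{JLSY} proved a related supersaturation theorem for strong copies of a fixed tree. We prove Conjecture \ref{conjPT} in full, and the copy that we find is strong.

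\begin{thm}\label{blowup}
Let $T$ be a tree poset of height $h$, let $x\in T$ and $0<\varepsilon\le1$, and put $\delta=\varepsilon/(100h^3|T|)$. If $n$ is large enough, then every $\cF\subseteq2^{[n]}$ with $|\cF|\ge(h-1+\varepsilon)M$ contains a strong copy of $T(x,\delta n)$.
\end{thm}

The linear dependence of $\delta$ on $\varepsilon$ is optimal for every tree with at least two elements and every root; see Remark \ref{optimal}.

\section{The case of arbitrary trees}

The first subsection contains the proof of Theorem \ref{blowup}, and the second derives Theorems \ref{general} and \ref{exact} from it. We often use that $u\preceq v$ holds in a tree poset exactly when the path from $u$ to $v$ has no downward step.

\subsection{Embeddings of blow-ups}

The idea is to split $[n]$ at random into one class for each edge of $H(T)$, and to let the copies of an edge change only elements of its class. An embedding of this kind is automatically injective and strong, provided that the copies of an element with a common parent go to distinct sets of equal size. So we never have to keep track of the sets already used, and it is enough to show that large degrees survive the splitting.

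We begin with a minimum degree lemma. It uses the marked chains of Bukh \cite{B}, and related cleaning arguments appear in \cite{GL,JLSY}. The \textit{Lubell mass} $\lambda(\cF)=\sum_{X\in\cF}\binom{n}{|X|}^{-1}$ is the average number of members of $\cF$ on a maximal chain of $2^{[n]}$.

\begin{lem}\label{core}
Let $0<\eta\le1$ and $\lambda(\cF)\ge h-1+\eta$, and put $\gamma=\eta/(2h^3)$. There are families $\cL_1,\dots,\cL_h\subseteq\cF$, not necessarily disjoint, with $\lambda(\cL_i)\ge\eta/(2h)$ and the following property. If $X\in\cL_i$ and $j>i$ (respectively $j<i$), then with probability at least $\gamma$ a uniformly random maximal chain through $X$ contains a proper superset (respectively proper subset) of $X$ that belongs to $\cL_j$.
\end{lem}

\begin{proof}
Write $\lambda=\lambda(\cF)$. On each maximal chain $\cC$ choose $\lfloor|\cC\cap\cF|/h\rfloor$ pairwise disjoint $h$-element subfamilies $Q$ of $\cC\cap\cF$, and call the pairs $(\cC,Q)$ \textit{marked chains}. There are at least $(\lambda-h+1)n!/h$ of them.

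As long as there are $X$ and $i$ such that $X$ is the $i$th smallest member of $Q$ in at least one, but fewer than $\gamma n!/\binom{n}{|X|}$, of the remaining marked chains, delete those marked chains. Each pair $(X,i)$ is treated at most once, so at most $h\gamma\lambda n!$ marked chains are deleted. Since $\lambda-h+1\ge\eta\lambda/h$, we have $h\gamma\lambda\le(\lambda-h+1)/(2h)$. Hence at least $\eta n!/(2h)$ marked chains remain.

Let $\cL_i$ consist of their $i$th smallest members. A set $X$ lies on $n!/\binom{n}{|X|}$ maximal chains, and by disjointness each of these carries at most one marked chain with $X\in Q$. So at most $n!\lambda(\cL_i)$ marked chains remain, which gives the bound on $\lambda(\cL_i)$. For the same reason, if $X\in\cL_i$, then at least a $\gamma$ fraction of the maximal chains through $X$ carry a remaining marked chain with $X$ in position $i$. Its $j$th member is the required set.
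\end{proof}

The next lemma says that a dense set of sequences stays dense on a random subset. The entropy inequality behind it is a version of Han's inequality and is known in much greater generality \cite{CGM}. We include the short proof. An \textit{$L$-sequence} is a sequence of $L$ distinct elements.

\begin{lem}\label{sample}
Let $1\le L\le u\le N$, and let $\cA$ contain at least a $\gamma$ fraction of the $L$-sequences from an $N$-set. Call a $u$-subset \textit{bad} if less than a $\gamma/2$ fraction of its $L$-sequences belong to $\cA$. Then the proportion $\beta$ of bad $u$-subsets is at most $\exp(-\gamma^2u/(2L))$.
\end{lem}

\begin{proof}
Assume $\beta>0$, and let $(Z_1,\dots,Z_u)$ be a uniformly random ordering of a uniformly random bad set. With $\mathbb H$ denoting entropy in base $e$, put
$$d_i=\ln(N-i+1)-\mathbb H(Z_i\mid Z_1,\dots,Z_{i-1}).$$
The chain rule gives $d_1+\dots+d_u=\ln(1/\beta)$.

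We claim that $d_i\le d_{i+1}$. Fix the values of $Z_1,\dots,Z_{i-1}$. Then $Z_i$ and $Z_{i+1}$ are distinct, and they have the same distribution $p$ on a set of $N-i+1$ elements. If $\pi$ is their joint distribution, then the inequalities of Jensen and Cauchy--Schwarz give
$$\mathbb H(Z_{i+1}\mid Z_i)-\mathbb H(Z_i)=\mathbb E\ln\frac{p(Z_i)p(Z_{i+1})}{\pi(Z_i,Z_{i+1})}\le\ln\sum_{a\ne b}p(a)p(b)\le\ln\frac{N-i}{N-i+1}.$$
Averaging over $Z_1,\dots,Z_{i-1}$ proves the claim.

It follows that $d_1+\dots+d_L\le\frac Lu\ln(1/\beta)$. The left side is the relative entropy of $(Z_1,\dots,Z_L)$ with respect to a uniform $L$-sequence. These two distributions give $\cA$ probabilities that differ by at least $\gamma/2$. By Pinsker's inequality the left side is therefore at least $2(\gamma/2)^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowup}]
We may assume $|T|\ge2$. By Chernoff's inequality, only $o(M)$ sets $X$ satisfy $||X|-n/2|>n^{0.6}/2$. We discard these from $\cF$. Now $\lambda(\cF)\ge|\cF|/M\ge h-1+\varepsilon/2$, and the sizes of any two members differ by at most $L:=\lfloor n^{0.6}\rfloor$. Lemma \ref{core} gives families $\cL_1,\dots,\cL_h$ with $\gamma=\varepsilon/(4h^3)$. Note that $\delta=\gamma/(25|T|)$. By Stirling's formula,
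\begin{equation}\label{large}
|\cL_i|\ge\lambda(\cL_i)\min_{X\in\cF}\binom n{|X|}\ge2^n\exp(-O(n^{0.2})).
\end{equation}
Call a family \textit{negligible} if its size is at most $2^n\exp(-\Omega(n^{0.4}))$. All implied constants depend only on $T$ and $\varepsilon$.

\medskip

\textsc{Step I} Splitting the ground set.

\smallskip

Root $H(T)$ at $x$. When we write an edge as $e=st$, the element $t$ is the child. Assign each element of $[n]$ independently to a uniformly random edge, and let $V_e$ be the set of elements assigned to $e$. For $e=st$ and $X\subseteq[n]$, put
$$A_e(X)=\begin{cases}V_e\setminus X&\text{if }s\prec t,\\ V_e\cap X&\text{if }t\prec s.\end{cases}$$
For a family $\cH$, let $N_{e,i}(X,\cH)$ be the number of $i$-sets $S\subseteq A_e(X)$ with $X\triangle S\in\cH$. Let $p_e(X,\cH)$ be the probability that a uniformly random ordering of $A_e(X)$ has an initial segment $S$ with $1\le|S|\le L$ and $X\triangle S\in\cH$.

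Put $\mu=n/(2(|T|-1))$. Call $X$ \textit{balanced} if $|V_e\cap X|$ and $|V_e\setminus X|$ are within $n^{0.7}$ of $\mu$ for every $e$. For balanced $X$ we have $|A_e(X)|\ge n/(3|T|)$, and the union bound gives
\begin{equation}\label{union}
p_e(X,\cH)\le\sum_{i=1}^LN_{e,i}(X,\cH)\binom{|A_e(X)|}{i}^{-1}.
\end{equation}

Let $\cE$ consist of those $X\in\cF$ that are not balanced, or that satisfy $X\in\cL_{f(s)}$ and $p_e(X,\cL_{f(t)})<\gamma/2$ for some edge $e=st$. By Chernoff's inequality, a fixed $X\in\cF$ is unbalanced with probability $\exp(-\Omega(n^{0.4}))$.

Next fix $e=st$ and $X\in\cL_{f(s)}$. Let $B=[n]\setminus X$ if $s\prec t$, and $B=X$ otherwise. By Lemma \ref{core}, at least a $\gamma$ fraction of the $L$-sequences from $B$ have a non-empty initial segment $S$ with $X\triangle S\in\cL_{f(t)}$. Conditioned on its size $u$, the set $A_e(X)$ is a uniform $u$-subset of $B$. For each $u\ge n/(3|T|)$, Lemma \ref{sample} thus bounds the conditional probability of $p_e(X,\cL_{f(t)})<\gamma/2$ by $\exp(-\Omega(n^{0.4}))$.

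Hence $\mathbb E|\cE|\le2^n\exp(-\Omega(n^{0.4}))$. We fix a partition for which $\cE$ is negligible.

\medskip

\textsc{Step II} Finding a root.

\smallskip

We define families $\cG_s$ for $s\in T$, proceeding from the leaves to the root. Let $\cG_s$ consist of those $X\in\cL_{f(s)}\setminus\cE$ such that for every child $t$ of $s$ there is $i\in[L]$ with $N_{st,i}(X,\cG_t)\ge\delta n$. We claim that $\cL_{f(s)}\setminus\cG_s$ is negligible for every $s$.

This is clear if $s$ has no child. Otherwise consider an edge $e=st$, and assume by induction that $\cN=\cL_{f(t)}\setminus\cG_t$ is negligible. Let $\cB$ consist of those $X\in\cL_{f(s)}\setminus\cE$ with $N_{e,i}(X,\cG_t)<\delta n$ for all $i\in[L]$. It is enough to show that $\cB$ is negligible. For $X\in\cB$ and $u=|A_e(X)|$, inequality \eqref{union} yields
$$p_e(X,\cG_t)\le\delta n\left(\frac1u+L\binom u2^{-1}\right)\le\frac{2\delta n}u\le6|T|\delta<\frac\gamma4.$$
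Since $p_e(X,\cL_{f(t)})\ge\gamma/2$, we get $p_e(X,\cN)\ge\gamma/4$. Using \eqref{union} again,
\begin{equation}\label{double}
\frac\gamma4|\cB|\le\sum_{X\in\cB}\sum_{i=1}^LN_{e,i}(X,\cN)\binom{|A_e(X)|}i^{-1}.
\end{equation}

Consider the contribution of a fixed $Y\in\cN$ to the right side. If $Y=X\triangle S$ is counted, then $S$ lies in $V_e\cap Y$ when $s\prec t$, and in $V_e\setminus Y$ when $t\prec s$. As $X$ is balanced and $|S|\le L$, this set has at most $\mu+2n^{0.7}$ elements. Also $|A_e(X)|-L\ge\mu-2n^{0.7}$, and $S$ determines $X$. So $Y$ contributes at most
$$\sum_{i=1}^L\left(\frac{\mu+2n^{0.7}}{\mu-2n^{0.7}}\right)^i\le\exp(O(n^{0.3})).$$
Now \eqref{double} gives $|\cB|\le|\cN|\exp(O(n^{0.3}))$, so $\cB$ is negligible and the claim is proved. By \eqref{large}, the family $\cG_x$ is non-empty.

\medskip

\textsc{Step III} The embedding.

\smallskip

We define $\iota:T(x,\delta n)\to\cF$, starting by sending the root to a member of $\cG_x$. Suppose that a copy $v$ of $s$ has been sent to $X\in\cG_s$, and let $t$ be a child of $s$. Choose $\lfloor\delta n\rfloor$ distinct non-empty sets $S\subseteq A_{st}(X)$ of the same size with $X\triangle S\in\cG_t$. Send the children of $v$ that are copies of $t$ to these sets $X\triangle S$. Each edge is mapped to a proper inclusion in the right direction, so $v\preceq v'$ implies $\iota(v)\subseteq\iota(v')$.

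Now let $v\not\preceq v'$. We show that $\iota(v)\not\subseteq\iota(v')$, which also proves that $\iota$ is injective. Let $z$ be the vertex nearest to the root on the path from $v$ to $v'$.

Suppose first that this path has two edges at $z$ and that both are copies of the same edge $e$. No other edge of the path is a copy of $e$. So $\iota(v)\cap V_e$ and $\iota(v')\cap V_e$ arise from $\iota(z)\cap V_e$ by adding two distinct sets of equal size, or by removing two such sets. Neither contains the other.

Otherwise the edges of the path are copies of pairwise distinct edges of $H(T)$, so each class $V_e$ is changed at most once along it. Since $v\not\preceq v'$, the path from $v$ to $v'$ has a downward step. An element removed in this step belongs to $\iota(v)\setminus\iota(v')$.
\end{proof}

\begin{rem}\label{optimal}
Let $h\ge2$ and $\varepsilon<1/2$. A longest chain $t_1\prec\dots\prec t_h$ is a path of $H(T)$, so $t_h$ is a child of $t_{h-1}$ or $t_1$ is a child of $t_2$. By duality assume the former. Take the $h$ middle layers. As in \cite{GS}, classify the sets of the top layer by the sum of their elements modulo $n$, and keep only the $\lceil2\varepsilon n\rceil$ largest classes. For large $n$, more than $(h-1+\varepsilon)M$ sets remain, and a set in the second highest layer has at most $\lceil2\varepsilon n\rceil$ proper supersets among them. Hence there is no weak copy of $T(x,d)$ for any integer $d>\lceil2\varepsilon n\rceil$.
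\end{rem}

\subsection{Proofs of Theorems \ref{general} and \ref{exact}}

Following \cite{LPW}, we look for many elements of a blow-up such that any two lie in a common copy of $T$. These must all receive different colors. The tree that we blow up is a tree of walks.

\begin{lem}\label{clique}
Let $T$ be a tree poset and $k\ge h(T)$. There are a tree poset $S$ of height at most $k$ and an element $o\in S$ such that, for every integer $d\ge k|T|$, the poset $S(o,d)$ has $d^{b_{T,k}}$ elements any two of which lie in an induced subposet isomorphic to $T$.
\end{lem}

\begin{proof}
Let $(w_0,\dots,w_\ell)$ be a walk whose set $J$ of mirror points has size $b_{T,k}$, and put $R=\ell+k|T|$. The elements of $S$ are the walks in $[k]$ that start at $w_\ell$ and have length at most $R$. The root $o$ is the walk of length 0. The \textit{level} of an element is its last entry. Join each walk to its one-step extensions, and orient every edge towards the higher level. Then $h(S)\le k$. In $S(o,d)$, each vertex at distance less than $R$ from the root has $d$ children on each adjacent level in $[k]$.

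Move away from the root of $S(o,d)$ along the levels $w_\ell,w_{\ell-1},\dots,w_0$. In the step from $w_j$ to $w_{j-1}$, allow all $d$ children if $j\in J$, and one fixed child otherwise. This leads to $d^{|J|}$ endpoints. The path between two of them, $y$ and $y'$, has level sequence $(w_0,\dots,w_j,\dots,w_0)$ for some $j\in J$.

This sequence is the profile of a path of $H(T)$ under some rank function $r:T\to[k]$. Subdivide every edge $uv$ of $H(T)$ into $|r(u)-r(v)|$ edges, and give the new vertices the intermediate ranks. The resulting tree poset $T'$ has at most $k|T|$ elements and contains $T$ as an induced subposet. Map the subdivided path onto the path from $y$ to $y'$. Extend this map one vertex at a time: send a new vertex of rank $i$ to an unused child, on level $i$, of the image of its embedded neighbor. The choice of $d$ and $R$ ensures that such a child exists. We obtain an isomorphism of the oriented tree $H(T')$ onto a subtree of the Hasse diagram of $S(o,d)$. In a tree poset every subtree is an induced subposet, so we are done.
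\end{proof}

\begin{lem}\label{shift}
If $T$ is a tree poset of height $h$ that is not a chain and $k\ge h$, then $b_{T,k}\ge1$ and $b_{T,k+3(h-2)}\ge m_{T,k}$.
\end{lem}

\begin{proof}
The parameters $b_{T,k}$ and $m_{T,k}$ are invariant under duality. So for the first claim we may assume that some $v$ has two upper covers. Give all maximal elements rank $k$, and use $f$ elsewhere. Two maximal elements above different covers of $v$ yield the profile $(k,\dots,f(v),\dots,k)$. Thus $b_{T,k}\ge1$.

A \textit{run} of a path or of a walk is a maximal monotone segment. Let $s$ be the largest number of runs of a path in $H(T)$, and put $a=\lfloor s/2\rfloor$. In a closed $k$-profile, the upward runs and the downward runs each make up half of the length. One of the two kinds occurs at most $a$ times, so $m_{T,k}\le a(k-1)$.

Put $K=k+3(h-2)$, $p=h-1$, and $q=K-h+2$. Let $w$ be the walk with $a$ runs that goes from $p$ up to $q$, down to $p$, and so on. Each run has length $k+h-3$, so it has $k-1$ positions at distance at least $h-1$ from its start. It suffices to show that all these $a(k-1)$ positions are mirror points of $w$ as a walk in $[K]$.

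Take such a position in the $t$th run, and let $z$ be the entry of $w$ there. Fix a path of $H(T)$ with $2a$ runs, and let $v_0,\dots,v_{2a}$ be the ends of its runs. After dualizing $T$ at the outset if necessary, we have $v_0\prec v_1\succ v_2\prec\cdots$. Prescribe $r(v_t)=z$. For the other $i$ with $0\le i\le2t$, prescribe $r(v_i)=p$ if $i$ is even and $r(v_i)=q$ if $i$ is odd. If $r$ extends to a rank function $T\to[K]$, then the path from $v_0$ to $v_{2t}$ has the required profile.

Put $g(v_i)=r(v_i)-f(v_i)$ for $0\le i\le 2t$. For even $i$ we have $f(v_i)\le h-1$, so $g(v_i)\ge0$. For odd $i$ we have $f(v_i)\ge2$, so $g(v_i)\le K-h$. If $v_i\prec v_j$, then $|i-j|=1$ and $r(v_j)-r(v_i)\ge h-1\ge f(v_j)-f(v_i)$, so $g(v_i)\le g(v_j)$. In particular, all $g(v_i)$ lie between $0$ and $K-h$. The formula
$$g(v)=\max\bigl(\{0\}\cup\{g(v_i):0\le i\le2t,\ v_i\preceq v\}\bigr)$$
therefore extends $g$ to a non-decreasing map $T\to\{0,\dots,K-h\}$, and $f+g$ is the desired rank function.
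\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We may assume $\varepsilon\le1$. Let $|\cF|\ge(k-1+\varepsilon)M$, and take $S$ and $o$ from Lemma \ref{clique}. By Theorem \ref{blowup}, $\cF$ contains a strong copy of $S(o,d)$ with $d=\Omega(n)$. So $\cF$ has $d^{b_{T,k}}$ members any two of which lie in a strong copy of $T$ in $\cF$, and these need distinct colors. The remaining statements follow from Lemma \ref{shift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
The upper bounds come from Proposition \ref{layers}. For the lower bounds in (1)--(3), it suffices by Theorem \ref{general} to prove $b_{T,k}\ge m_{T,k}$. In case (1) this is Lemma \ref{shift}.

Suppose that $T$ is two-way monotone. By duality assume $h(U[x^+])\ge h(D[x^-])$. Put $h=h(T)$ and $q=f(x^+)$, so that $h(U[x^+])=h-q+1$. As $T$ is not a chain, $x^+$ has at least two upper covers. Two distinct elements of equal rank lie both in $U[x^+]$ or both in $D[x^-]$, and the path between them has two runs. The profile of each run has length at most $k-q$ in the first case, and at most $k-h+h(D[x^-])-1\le k-q$ in the second. Hence
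\begin{equation}\label{mono}
m_{T,k}\le k-q.
\end{equation}

For (2), let $q\le z\le k-1$ and $i=\min\{z,h-1\}$. Choose $v$ with $f(v)=i$ that has two upper covers. Give the maximal elements rank $k$, and use $f+z-i$ elsewhere. This is a rank function, since $z-i\le k-h$. Two maximal elements above different covers of $v$ yield the profile $(k,\dots,z,\dots,k)$. So the walk $(k,k-1,\dots,q)$ has $k-q$ mirror points, and \eqref{mono} finishes this case.

For (3), take a rank function $r$ and a path whose profile is closed and has length $2m_{T,k}$. Cut the path at its vertex nearest to the root. One of the two parts is a path $y_0,y_1,\dots,y_t$, with each $y_i$ the parent of $y_{i-1}$, whose profile $w$ has length at least $m_{T,k}$. We show that every position $j\ge1$ of $w$ is a mirror point. Suppose that the $j$th step of $w$ belongs to the edge $y_{i-1}y_i$. By duality let $y_{i-1}\prec y_i$, so that $r(y_{i-1})<w_j\le r(y_i)$. Identify $S$ with a subtree of $T$ that contains $y_0,\dots,y_t$ and exactly one copy of each element. Define $r'$ on $S$ by
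$$r'(v)=\min\{r(v),\,w_j-\operatorname{dist}(v,y_i)\}\quad\text{if }v\preceq y_i,\qquad r'(v)=r(v)\quad\text{otherwise},$$
where distances are taken in $H(S)$. Since $S$ is graded, $v\preceq y_i$ implies $\operatorname{dist}(v,y_i)\le f(y_i)-1=f(y_{i-1})<w_j$. So $r'$ is a rank function $S\to[k]$. It agrees with $r$ on $y_0,\dots,y_{i-1}$, and $r'(y_i)=w_j$. Give every copy of $v$ in $T$ the rank $r'(v)$. As $d\ge2$, the path $y_0,\dots,y_i$ continues in $T$ through new copies of $y_{i-1},\dots,y_0$. The resulting profile is $(w_0,\dots,w_j,\dots,w_0)$, as required.

Finally, let $T$ be two-way monotone, with $q$ as above, and let $k\ge|T|-1$. Let $C_k$ be the chain $c_1\prec\dots\prec c_k$. By Theorem \ref{blowup}, a family of at least $m$ sets contains a copy of $C_k(c_q,d)$ with $d=\Omega(n)$. This blow-up has $d^{k-q}$ copies of $c_k$. By \eqref{mono}, it is enough to find a weak copy of $T$ through any two of them, $y$ and $y'$.

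Send $x^+$ to the root and embed $D[x^+]$ greedily below it. Split $U[x^+]\setminus\{x^+\}$ into two non-empty, mutually incomparable parts $U_1$ and $U_2$. Then
$$(|U_1|-1)+(|U_2|-1)\le|T|-q-2\le k-q-1,$$
and $k-q-1$ is the number of levels strictly between the root and the top. So we can map linear extensions of $U_1$ and $U_2$ into the chains from the root to $y$ and to $y'$, ending at $y$ and $y'$ and using disjoint sets of intermediate levels.
\end{proof}

\section{The case of $T=\Lambda_{k,\ell}$}

For Theorem \ref{counter} we need a family inside $k$ layers that is larger than $k-1$ layers, but whose $k$-chains are very restricted. Families of this general kind were built with linear algebra by Ellis, Ivan, and Leader \cite{EIL}, and by Tompkins \cite{To} in his disproof of the diamond conjecture. Our construction was suggested by the latter, but it is probabilistic. We start with $k-1$ full layers and make many local changes, each of which adds more sets than it deletes. The gain is linear in the number of changes, while the loss caused by their overlaps is quadratic.

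\begin{lem}\label{construction}
For every $k\ge3$ there is $0<\varepsilon_k<1$ such that, for all large $n$, there are a family $\cF\subseteq2^{[n]}$ with $|\cF|\ge(k-1+\varepsilon_k)M$ and a coloring of $\cF$ with at most $k^2n+k$ colors that have the following properties.
\begin{enumerate}
\item Sets of different sizes have different colors.
\item If $X_{2-k}\subsetneq\dots\subsetneq X_0\subsetneq X_1$ is a $k$-chain in $\cF$, and $Y\in\cF$ satisfies $Y\subseteq X_1$ and $Y\not\subseteq X_0$, then no $X_i$ with $i\le0$ has the color of $Y$.
\item If $Y_{2-k}\subsetneq\dots\subsetneq Y_0\subsetneq X_1$ is a second $k$-chain in $\cF$ and $Y_0\ne X_0$, then $Y_i\not\subseteq X_0$ for all $i\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put
$$\beta=2^{-k-1},\quad\alpha=\frac1{2-\beta},\quad\nu=\lfloor n/2\rfloor,\quad t=\lfloor\beta n/4\rfloor,\quad w=t+\lfloor n/4\rfloor,\quad I=\{2-k,\dots,0,1\}.$$
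Note that $1/2<\alpha<3/5$. For a $w$-set $W\subseteq[n]$ and $i,j\in I$, let
$$\cX_{i,j}(W)=\{X\subseteq[n]:|X|=\nu+i,\ |X\cap W|=t+j\},$$
and put $N=|\cX_{0,0}(W)|$. Since $(w-t)/t\to1/\beta$ and $(n-w-\nu+t)/(\nu-t)\to\alpha$, we have
\begin{equation}\label{ratio}
|\cX_{i,j}(W)|=\binom w{t+j}\binom{n-w}{\nu-t+i-j}=(1+o(1))\beta^{-j}\alpha^{i-j}N.
\end{equation}
The size of the intersection of $W$ with a random $\nu$-set has mean at least $n/9$ and variance at most $n$, while $t\le n/64$. So $N=o(M)$ by Chebyshev's inequality.

Define the \textit{zone} of $W$ and a subfamily of it by
$$\cZ(W)=\bigcup_{i,j\in I}\cX_{i,j}(W),\qquad\cD(W)=\cX_{1,0}(W)\cup\bigcup_{i=2-k}^{-1}\cX_{i,-1}(W).$$
By \eqref{ratio}, for large $n$ we have $|\cZ(W)|\le CN$ with a constant $C=C(k)\ge1$, and
\begin{equation}\label{gain}
|\cD(W)|\le\bigl(\alpha+\beta(1+2+\dots+2^{k-3})+o(1)\bigr)N\le\tfrac34N.
\end{equation}

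Let $\eta=1/(32kC^2)$ and $q=\lfloor\eta M/N\rfloor$, so that $qN=(\eta-o(1))M$. Choose $w$-sets $W_1,\dots,W_q$ independently and uniformly at random, and put
$$\xi=\sum_{s<s'}|\cZ(W_s)\cap\cZ(W_{s'})|.$$
By symmetry, a fixed set of size $\nu+i$ with $i\in I$ lies in $\cZ(W_s)$ with probability at most $CN/\binom n{\nu+i}\le2CN/M$. Hence
$$\mathbb E\xi\le\frac{q^2}2\cdot kM\left(\frac{2CN}M\right)^2\le2kC^2\eta^2M=\frac{\eta M}{16}.$$
Fix a choice with $\xi\le\eta M/16$.

To form $\cF$, start with all sets of size $\nu+i$ for $i\in I\setminus\{0\}$, and add all members of the families $\cX_{0,0}(W_s)$. Then delete all members of the families $\cD(W_s)$, and all sets that lie in $\cZ(W_s)$ for more than one $s$. At least $qN-\xi$ sets are added, and by \eqref{gain} at most $\frac34qN+\xi$ are deleted. Therefore
$$|\cF|\ge(k-1-o(1))M+\tfrac14qN-2\xi\ge\left(k-1+\frac\eta8-o(1)\right)M,$$
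and we can take $\varepsilon_k=\eta/10$.

The coloring applies the element sums of Graham and Sloane \cite{GS} inside the sets $W_s$. A member of $\cF$ that lies in no zone is colored by its size. Any other member $X$ lies in $\cX_{i,j}(W_s)$ for a unique triple $(s,i,j)$, and it gets the color
$$\Bigl(i,\ j,\ \sum_{a\in X\cap W_s}a\bmod n\Bigr).$$
This uses at most $k^2n+k$ colors and satisfies (1).

Let $X_{2-k}\subsetneq\dots\subsetneq X_1$ be a $k$-chain in $\cF$. Then $|X_i|=\nu+i$, so $X_0\in\cX_{0,0}(W)$ for some $W=W_s$. Write $X_1=X_0\cup\{a\}$. As $\cX_{1,0}(W)$ was deleted, we have $a\in W$ and $X_1\in\cX_{1,1}(W)$. Consequently every member of $\cF$ contained in $X_1$ lies in $\cZ(W)$, and so in no other zone. As the families $\cX_{i,-1}(W)$ with $i<0$ were deleted, no step down the chain from $X_0$ removes an element of $W$. Thus
\begin{equation}\label{trace}
X_i\cap W=(X_1\cap W)\setminus\{a\}\qquad\text{for all }i\le0.
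\end{equation}

Suppose that $Y\in\cF$ is contained in $X_1$ and has the color of $X_i$ for some $i\le0$. The second coordinate of the color shows that $Y\cap W=(X_1\cap W)\setminus\{b\}$ for some $b\in X_1\cap W$. The third gives $b\equiv a\pmod n$, so $b=a$. Hence $Y\subseteq X_0$, which proves (2).

In (3), the two chains have the same top set, so they determine the same $W$. We have $Y_0=X_1\setminus\{b\}$ with $b\ne a$. Applying \eqref{trace} to the second chain gives $a\in Y_i$, and so $Y_i\not\subseteq X_0$, for all $i\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The lower bounds $\Omega(n)$ follow from Theorem \ref{general}. The tree $\Lambda_{k,1}$ is two-way monotone and has $k+1$ elements, so the last statement of Theorem \ref{exact} gives $\arw(n,m,\Lambda_{k,1})=\Theta(n^{k-1})$.

For the upper bounds $O(n)$, take the colored family of Lemma \ref{construction}. A copy of $\Lambda_{k,\ell}$ in it consists of a $k$-chain $X_{2-k}\subsetneq\dots\subsetneq X_1$ and a second chain of $\ell$ proper subsets of $X_1$. By (1), comparable sets have different colors. By (2), the copy is therefore rainbow provided that no member of the second chain is contained in $X_0$. For a strong copy this holds by definition. For a weak copy of $\Lambda_{k,k-1}$ it holds by (3).
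\end{proof}

\begin{rem}
For $k=3$, property (3) implies that $\cF$ contains no diamond. So Lemma \ref{construction} gives another proof that diamond-free families can have size $(2+c)M$ for some $c>0$. This was first shown by Tompkins \cite{To}, whose constant $c\approx0.1479$ is much larger than ours.
\end{rem}

\end{document}
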